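\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand\qed{\hfill $\square$}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}

\begin{document}

\title{Boundedness versus finite time blow-up for one-dimensional quasilinear parabolic-parabolic chemotaxis systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All solutions to the one-dimensional parabolic-parabolic Keller-Segel system with diffusivity $a$ are shown to be global and bounded if $a\notin L^1(0,\infty)$. If $a\in L^1(0,\infty)$, then any amount of mass, once sufficiently concentrated, leads to blow-up in finite time, whatever the parameters and the initial chemoattractant. For a general sensitivity $S$, boundedness of all solutions is equivalent to $\int^\infty r a(r)/S(r)\,dr=\infty$, and the occurrence of finite time blow-up is decided for all power laws. The proofs use a weighted identity of virial type and a telescoping estimate over dyadic levels of the density.
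\end{abstract}

\section{Introduction}\label{i}

We determine the nonlinearities for which singularities can form in the one-dimensional Keller-Segel model of chemotaxis \cite{KS70}. The density of cells $u\ge 0$ and the rescaled concentration of chemoattractant $v$ solve
\begin{align}
\pt u &= \px\left(a(u)\,\px u - S(u)\,\px v\right) && \text{in } (0,\infty)\times(0,1), \label{a1}\\
\e\,\pt v &= D\,\px^2 v-\gamma v+u-M && \text{in } (0,\infty)\times(0,1), \label{a2}\\
\px u&=\px v=0 && \text{on } (0,\infty)\times\{0,1\}, \label{a3}\\
(u,v)(0)&=(u_0,v_0) && \text{in } (0,1). \label{a4}
\end{align}
Throughout the paper $\e>0$, $D>0$, $\gamma\ge0$, and $M>0$. The functions $a,S\in\mathcal C^2([0,\infty))$ satisfy
\begin{equation}\label{a5}
a>0 \text{ on } [0,\infty),\qquad S>0 \text{ on } (0,\infty),\qquad S(0)=0<S'(0),
\end{equation}
and the initial data $(u_0,v_0)\in W^{1,2}(0,1;\RR^2)$ satisfy
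\begin{equation}\label{a6}
u_0\ge0,\qquad \int_0^1u_0\,dx=M,\qquad \int_0^1v_0\,dx=0.
\end{equation}
The version of \eqref{a2} without the term $-M$ is brought to this form by subtracting from $v$ its mean value. We denote by $T_m\in(0,\infty]$ the maximal existence time of the classical solution.

Consider first the usual sensitivity $S(r)=r$. For the parabolic-elliptic system ($\e=\gamma=0$), Cie\'slak \& Lauren\c cot \cite{CL10b,CL11} identified the integrability of $a$ at infinity as the dividing line between global existence and blow-up. Their change of variables is not available for $\e>0$, and both sides of this alternative have remained incomplete in that case.

On the one hand, finite time blow-up for $\e>0$ was obtained in \cite{CL10a} when $a(r)\le c_1(1+r)^{-p}$ for some $p\in(1,2]$, the mass $M$ is large, and $\e M$ and $\|v_0\|_{H^1}$ are small. Burczak, Cie\'slak \& Morales-Rodrigo \cite{BCM12} extended this to bounded integrable $a$, still for large $M$ and small $\e$. Cie\'slak \cite{Ci12} then found unbounded solutions for all $M$ and $\e$, leaving open whether they blow up in finite or infinite time. The method giving finite time blow-up for every mass in higher dimensions \cite{Wi13,CS12} requires a Liapunov functional which is unbounded from below, and this fails on an interval. On the other hand, boundedness is known for $a(r)=(1+r)^{-p}$ with $p<1$ \cite{BCM12,TW12} and with $p=1$ \cite{CF18,BCFS19}. The case of a general non-integrable $a$ is raised as an open problem in \cite{BCM12}. Our first result settles both questions.

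\begin{thm}\label{th1}
Let $S(r)=r$.
\begin{itemize}
\item[(a)] If $a\notin L^1(0,\infty)$, then $T_m=\infty$ and $(u,v)$ is bounded in $(0,\infty)\times(0,1)$ for all initial data.
\item[(b)] Let $a\in L^1(0,\infty)$, $\mu\in(0,M]$, and $R\ge0$. There are $\delta>0$ and $K>0$, depending only on $a,\e,D,\gamma,M,\mu$, and $R$, with the following property. If $\|v_0\|_\infty\le R$ and
$$
\int_{x_0}^{x_0+\ell}u_0\,dx\ge\mu \quad\text{for some } [x_0,x_0+\ell]\subset[0,1] \text{ with } \ell\le\delta,
$$
then $T_m\le K\ell<\infty$.
\end{itemize}
\end{thm}

There is no restriction on $\e$, $M$, or $v_0$, and no monotonicity or growth assumption on $a$. Since $\mu$ is arbitrary, (b) shows that, for each fixed $v_0$, the data $u_0$ leading to finite time blow-up are dense for the $L^1$-norm among those satisfying \eqref{a6}.

For a general sensitivity, the role of $\|a\|_1$ is played by $H_\infty$, where
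\begin{equation}\label{a7}
H(r):=\int_0^r\frac{s\,a(s)}{S(s)}\,ds,\qquad H_\infty:=\lim_{r\to\infty}H(r)\in(0,\infty].
\end{equation}

\begin{thm}\label{th2}
Assume \eqref{a5}.
\begin{itemize}
\item[(a)] If $H_\infty=\infty$, then $T_m=\infty$ and $(u,v)$ is bounded in $(0,\infty)\times(0,1)$ for all $M>0$ and all initial data.
\item[(b)] If $H_\infty<\infty$ and $M^2>8(\pi^2D+\gamma)H_\infty$, then there are initial data for which $u$ is unbounded in $(0,T_m)\times(0,1)$.
\item[(c)] Assume that $H_\infty<\infty$ and that either
\begin{equation}\label{a8}
\lim_{r\to\infty}S(r)/r=\infty,
\end{equation}
or there are $c_0>0$, $q\in(0,1]$, and $\nu\ge1$ such that
\begin{equation}\label{a9}
a(r)\ge c_0r^{-\nu}\quad\text{and}\quad c_0r^q\le S(r)\le r/c_0\quad\text{for } r\ge1.
\end{equation}
Then, for all $M>0$ and $T>0$, there are initial data for which $T_m\le T$.
\end{itemize}
\end{thm}

By (a) and (b), the condition $H_\infty=\infty$ is necessary and sufficient for the boundedness of all solutions of all masses. For power laws we obtain the following classification.

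\begin{cor}\label{co3}
Let $a(r)=(1+r)^{-p}$ and $S(r)=r(1+r)^{q-1}$ with $p,q\in\RR$.
\begin{itemize}
\item[(a)] If $p+q\le2$, all solutions are global and bounded.
\item[(b)] If $p+q>2$ and $q>0$, finite time blow-up occurs for every $M>0$.
\item[(c)] If $p+q>2$ and $q\le0$, all solutions are global, and some of them are unbounded when $M$ is large.
\end{itemize}
\end{cor}

The range $p+q<2$ is classical \cite{TW12}. On the critical line $p+q=2$, boundedness was known for $q=1$ \cite{BCFS19}, and Cao \& Fuest \cite{CF26} recently proved it for $q\le0$; see also \cite{CFH25} for global existence when $q=0$. It is asked in \cite{CF26} whether a critical mass is absent on the whole line, and (a) answers this in the affirmative. Global existence in (c) follows the approach of \cite{Wi19}, as already observed in \cite{CF26}.

\begin{rem}\label{re4}
Theorem~\ref{th2}~(c) gives sufficient conditions only: for an arbitrary $S$ with $H_\infty<\infty$ we do not decide between finite and infinite time blow-up. Also, the constant $\delta$ in Theorem~\ref{th1} is not optimized, and we do not claim that it covers every datum satisfying the explicit criterion of \cite{CL10a}.
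\end{rem}

Section~\ref{wp} collects the local theory and the estimates on $v$ which follow from the conservation of mass. In Section~\ref{ftbu} we modify the virial identity of \cite{CL10a} by localizing it in the mass variable and inserting the weight $e^{-\e v/D}$. The weight removes $\pt v$ from the identity, and with it the need for small $\e$. Section~\ref{gb} is devoted to boundedness. There we show that each dyadic increment of $H$ below the maximum of $u$ costs a proportional amount of mass. Theorem~\ref{th2}~(b),~(c) and Corollary~\ref{co3} are proved in Section~\ref{ns}.

\section{Well-posedness and estimates on the chemoattractant}\label{wp}

We start with the local theory.

\begin{prop}\label{pr5}
There is a unique classical maximal solution
$$
(u,v)\in\mathcal C([0,T_m)\times[0,1];\RR^2)\cap\mathcal C^{1,2}((0,T_m)\times[0,1];\RR^2)
$$
to \eqref{a1}-\eqref{a4}. It satisfies $u(t)>0$, $\int_0^1u(t)\,dx=M$, and $\int_0^1v(t)\,dx=0$ for $t\in(0,T_m)$. If $T_m<\infty$, then $\|u(t)\|_\infty+\|v(t)\|_\infty$ is unbounded as $t\to T_m$.
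\end{prop}

For $S(r)=r$ this is \cite[Proposition~3]{CL10a}, an application of \cite[Theorems~14.4, 14.6, 15.1, and~15.5]{Am93}. That proof only uses that the diffusion matrix is triangular with positive diagonal entries and that $S(0)=0$, so it applies under \eqref{a5}. The positivity of $u$ follows from the strong maximum principle.

We extend $u$ and $v$ to even $2$-periodic functions of $x\in\RR$. They then solve \eqref{a1}-\eqref{a2} on $\RR$. We set
$$
U(t,x):=\int_0^xu(t,y)\,dy,\qquad Y:=U-Mx,\qquad z:=\px v,\qquad A(r):=\int_0^ra(s)\,ds,
$$
and note that $|Y|\le M$ and
\begin{equation}\label{b1}
\pt U=J:=a(u)\,\px u-S(u)\,z.
\end{equation}

Let $\Gamma\ge0$ be the fundamental solution of $\e\pt-D\px^2+\gamma$ on $\RR/2\mathbb Z$, and let $\Gamma_0$ be $\Gamma$ minus its spatial mean value. Then $\e\|\Gamma(t)\|_1\le1$, and the standard heat kernel bounds give $\lambda>0$ such that, for $t>0$ and $k=0,1,2$,
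\begin{equation}\label{b2}
\begin{gathered}
\|\px^k\Gamma_0(t)\|_\infty\le Ct^{-(k+1)/2}e^{-\lambda t},\\
\|\px^k\Gamma(t)\|_1\le Ct^{-k/2},\qquad \|\px\Gamma(t)\|_2\le Ct^{-3/4}.
\end{gathered}
\end{equation}
Duhamel's formula reads
\begin{equation}\label{b3}
v(t)=\e\Gamma(t)*v_0+\int_0^t\Gamma_0(s)*u(t-s)\,ds.
\end{equation}
It shows that $v\in\mathcal C([0,T_m);W^{1,2}(0,1))$ and that
\begin{equation}\label{b4}
\|v(t)\|_\infty\le\|v_0\|_\infty+C_0,\qquad t\in[0,T_m),
\end{equation}
where $C_0$ depends only on $\e,D,\gamma$, and $M$. In particular, $T_m=\infty$ whenever $u$ is bounded.

The conservation of mass just fails to bound $z$. The following splitting serves as a substitute.

\begin{lem}\label{le6}
Assume that $v_0\in\mathcal C^1([0,1])$. For $t\in[0,T_m)$ and $\ell>0$ we can write $z(t)=z_0+z_1+z_2$ with $z_2(0)=z_2(1)=0$ and
\begin{gather*}
\|z_0\|_\infty\le\|\px v_0\|_\infty,\qquad \|\px z_2\|_\infty\le C/\ell,\\
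\|z_1\|_2\le C\ell^{1/2},\qquad \|z_1\|_\infty\le C\ell\sup_{s\le t}\|u(s)\|_\infty,
\end{gather*}
where $C$ depends only on $\e,D,\gamma$, and $M$.
\end{lem}

\noindent\textbf{Proof.} Put $z_0:=\e\Gamma(t)*\px v_0$. Let $z_1$ and $z_2$ be the integrals of $\px\Gamma(s)*u(t-s)$ over $s\in(0,t)$ with $s<\ell^2$ and $s\ge\ell^2$, respectively. The function $z_2$ is odd and $2$-periodic, so it vanishes at $0$ and $1$. By \eqref{b2} and Young's inequality, the last three norms are bounded by constant multiples of
$$
M\int_{\ell^2}^\infty s^{-3/2}\,ds,\qquad M\int_0^{\ell^2}s^{-3/4}\,ds,\qquad \sup_{s\le t}\|u(s)\|_\infty\int_0^{\ell^2}s^{-1/2}\,ds,
$$
respectively. \qed

\section{Finite time blow-up}\label{ftbu}

In this section $S(r)=r$ and $a\in L^1(0,\infty)$. We set
$$
\kappa:=\frac\e D,\qquad \Psi(r):=\int_r^\infty a(s)\,ds.
$$
The function $\Psi$ is bounded and decreases to zero. Exponential weights in $v$ have long been used in chemotaxis, see, e.g., \cite{GZ98}. Here the exponent is chosen to cancel $\pt v$.

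\begin{lem}\label{le7}
Let $\theta\in\mathcal C^2(\RR)$ be supported in $[0,M]$ and set
$$
I(t):=\int_0^1\theta(U)\,e^{-\kappa v}\,dx.
$$
Then, for $t\in(0,T_m)$,
\begin{equation}\label{c1}
\begin{split}
\frac{dI}{dt}&=\int_0^1e^{-\kappa v}\left[u\,\Psi(u)\,\theta''(U)+\frac{\gamma v+M-u}{D}\,\theta(U)\right]dx\\
&\quad-\kappa\int_0^1e^{-\kappa v}\left[\Psi(u)\,\theta'(U)\,z+\theta(U)\,z^2\right]dx.
\end{split}
\end{equation}
\end{lem}

\noindent\textbf{Proof.} By \eqref{b1}, $\pt[\theta(U)]=-\theta'(U)\,\px\Psi(u)-z\,\px[\theta(U)]$. Since $\theta$ and $\theta'$ vanish at $0$ and $M$, integration by parts gives
\begin{align*}
-\int_0^1e^{-\kappa v}\theta'(U)\,\px\Psi(u)\,dx&=\int_0^1e^{-\kappa v}\,\Psi(u)\left[u\,\theta''(U)-\kappa\,\theta'(U)\,z\right]dx,\\
-\int_0^1e^{-\kappa v}z\,\px[\theta(U)]\,dx&=\int_0^1e^{-\kappa v}\,\theta(U)\left[\px z-\kappa z^2\right]dx.
\end{align*}
The time derivative of the weight contributes $-\kappa\int_0^1e^{-\kappa v}\theta(U)\,\pt v\,dx$, and $\px z-\kappa\,\pt v=(\gamma v+M-u)/D$ by \eqref{a2}. \qed

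\medskip

\noindent\textbf{Proof of Theorem~\ref{th1}~(b).} Let $m_0:=U(0,x_0)$, so that $[m_0,m_0+\mu]\subset[0,M]$, and choose
$$
\theta(s):=\left[\frac{4\,(s-m_0)_+\,(m_0+\mu-s)_+}{\mu^2}\right]^4.
$$
Then $0\le\theta\le1$ and $\int_0^M\theta\,ds=128\mu/315\ge\mu/3$. Moreover, on $\{\theta>0\}$,
\begin{equation}\label{c2}
|\theta''|+\frac{(\theta')^2}{\theta}\le\frac{480}{\mu^2}\,\theta^{1/2}.
\end{equation}
By \eqref{b4}, $1/E\le e^{-\kappa v}\le E$ with $E:=e^{\kappa(R+C_0)}$. In this proof $C$ depends only on $a,\e,D,\gamma,M,\mu$, and $R$.

We estimate the terms in \eqref{c1}. Since $u\,dx=dU$,
$$
-\frac1D\int_0^1e^{-\kappa v}u\,\theta(U)\,dx\le-\frac{\mu}{3DE}.
$$
Young's inequality and \eqref{c2} give
$$
-\Psi(u)\,\theta'(U)\,z-\theta(U)\,z^2\le C\,\theta(U)^{1/2},
$$
and also $(\gamma v+M)\,\theta(U)\le C\,\theta(U)^{1/2}$. For $\rho>0$, we separate the sets $\{u>\rho\}$ and $\{u\le\rho\}$ to obtain
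$$
\int_0^1u\,\Psi(u)\,|\theta''(U)|\,dx\le\Psi(\rho)\,\|\theta''\|_1+C\rho\int_0^1\theta(U)^{1/2}\,dx.
$$
Fix $\rho$ so large that $E\,\Psi(\rho)\,\|\theta''\|_1\le\mu/(6DE)$. As $\int_0^1\theta(U)^{1/2}dx\le(EI)^{1/2}$, we arrive at
$$
\frac{dI}{dt}\le-\frac{\mu}{6DE}+C\,I^{1/2},\qquad t\in(0,T_m).
$$

The function $\theta(U(0,\cdot))$ vanishes outside $[x_0,x_0+\ell]$, whence $I(0)\le E\ell$. Choose $\delta$ such that $C(E\delta)^{1/2}<\mu/(12DE)$. If $\ell\le\delta$, then $I$ decreases and
$$
0\le I(t)\le E\ell-\frac{\mu t}{12DE},\qquad t\in[0,T_m).
$$
Therefore $T_m\le12DE^2\ell/\mu$. \qed

\section{Global existence and boundedness}\label{gb}

We return to general $a$ and $S$ satisfying \eqref{a5}, and set
$$
G(r):=\int_1^r\frac{a(s)}{S(s)}\,ds,\qquad\text{so that}\qquad H'(r)=r\,G'(r).
$$
After shifting the origin of time, we may assume that $v_0\in\mathcal C^2([0,1])$ and that it satisfies the boundary condition. We fix $T\in(0,T_m)$ and define
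\begin{gather*}
P:=\max_{[0,T]\times[0,1]}u,\qquad r_0:=\max\{\|u_0\|_\infty,2M\},\\
N(t,r):=\int_0^1(u(t,x)-r)_+\,dx,\qquad n(r):=\max_{t\in[0,T]}N(t,r).
\end{gather*}
The function $n$ is non-increasing and $0\le n\le M$. In this section $C$ and $\omega$ depend only on $\e,D,\gamma,M$, and $\|\px v_0\|_\infty$. In particular they do not depend on $T$.

The first lemma uses Kruzhkov's doubling of variables \cite{Kr67}, see also \cite{AC09}. From that point of view, $H_\infty=\infty$ is the Bernstein-Nagumo condition for \eqref{b1}, regarded as an equation for $U$ with a bounded coefficient $z$. Since no bound on $z$ is at hand, we apply the method to one dyadic range of slopes at a time.

\begin{lem}\label{le8}
If $r_0\le r\le P/4$, then $H(4r)-H(2r)\le C\,n(r)$.
\end{lem}

\noindent\textbf{Proof.} Let $T'\in(0,T]$ be the first time at which $\|u(t)\|_\infty=4r$. Lemma~\ref{le6} with $\ell=1/r$ provides $\omega>0$ such that
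\begin{equation}\label{d1}
|z(t,x)-z(t,y)|\le\omega\quad\text{for } t\in[0,T'] \text{ and } |x-y|\le4M/r.
\end{equation}
We claim that
\begin{equation}\label{d2}
\int_r^{4r}(s-r)\,G'(s)\,ds\le\omega\,n(r).
\end{equation}
This implies the lemma because $s-r\ge s/2$ for $s\ge2r$.

Assume that \eqref{d2} fails, and pick $k\in(r,4r)$ with $\int_r^k(s-r)G'(s)\,ds\ge\omega\,n(r)$. Define $\varphi\in\mathcal C^2([0,d_*])$, $d_*:=2(G(k)-G(r))/\omega$, by
$$
\varphi\left(\frac2\omega\,(G(k)-G(s))\right):=\frac2\omega\,(H(k)-H(s)),\qquad s\in[r,k].
$$
The slope of $\varphi$ at the point with parameter $s$ equals $s$. Hence $\varphi(0)=0$, $\varphi'(0)=k$, $\varphi'\ge r$, and
\begin{equation}\label{d3}
2a(\varphi')\,\varphi''+\omega\,S(\varphi')=0,\qquad \varphi(d_*)\ge r\,d_*+2n(r).
\end{equation}
Consider
$$
Z(t,x,y):=U(t,x)-U(t,y)-\varphi(x-y),\qquad t\in[0,T'],\quad 0\le x-y\le d_*.
$$
Suppose that $Z$ is positive somewhere. By periodicity, for small $\eta>0$ the function $Z-\eta t$ attains a positive maximum at some $(t,x,y)$. Put $d:=x-y$. Clearly $d>0$, and $t>0$ since $u_0\le r$. The mass of one period is $2M$, so
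$$
r\,d\le\varphi(d)<U(t,x)-U(t,y)\le2M+Md.
$$
As $r\ge2M$, this gives $d\le4M/r\le2$. In turn $U(t,x)-U(t,y)\le r\,d+2n(r)$, so that $d<d_*$ by \eqref{d3}. At the maximum we therefore have
$$
u(t,x)=u(t,y)=\varphi'(d),\qquad \px u(t,x)\le\varphi''(d),\qquad -\px u(t,y)\le\varphi''(d).
$$
It follows from \eqref{b1}, \eqref{d1}, and \eqref{d3} that
$$
\eta\le\pt Z(t,x,y)\le2a(\varphi'(d))\,\varphi''(d)+\omega\,S(\varphi'(d))=0,
$$
which is impossible. Thus $Z\le0$. Letting $x-y\to0$ yields $u\le k<4r$ on $[0,T']$, contrary to the definition of $T'$. \qed

\medskip

The bounds of Lemma~\ref{le8} can be summed over those dyadic levels at which $n$ drops by a fixed factor. At the remaining levels we use a truncated entropy, in the spirit of De~Giorgi's method.

\begin{lem}\label{le9}
If $r\ge r_0$ and $n(4r)>2n(r)/3$, then
$$
H(4r)-H(2r)\le C\,(n(r)-n(4r)).
$$
\end{lem}

\noindent\textbf{Proof.} Define
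$$
\mathcal N(t):=\frac1c\int_{2r}^{4r}N(t,s)\,\frac{a(s)}{S(s)^2}\,ds,\qquad c:=\int_{2r}^{4r}\frac{a(s)}{S(s)^2}\,ds,
$$
so that $N(t,4r)\le\mathcal N(t)\le N(t,2r)$. Let $t_1$ be a maximum point of $\mathcal N$ on $[0,T]$. Then $\mathcal N(t_1)\ge n(4r)>0=\mathcal N(0)$. Consequently
$$
t_1>0,\qquad \mathcal N'(t_1)\ge0,\qquad N(t_1,2r)\ge n(4r).
$$
From now on all functions are evaluated at time $t_1$. The measure $\ell>0$ of the set $\{x\in(0,1):u>2r\}$ satisfies
\begin{equation}\label{d4}
r\,\ell\le N(t_1,r)-N(t_1,2r)\le n(r)-n(4r).
\end{equation}
If we had $u\le4r$ on $[0,1]$, then $n(4r)\le N(t_1,2r)\le2r\ell\le2(n(r)-n(4r))$, against our assumption. So $u$ exceeds $4r$ somewhere. It also takes the value $M<2r$. The Lipschitz function
$$
w:=G(\min\{\max\{u,2r\},4r\})-G(2r)
$$
vanishes outside $\{u>2r\}$, and therefore
\begin{equation}\label{d5}
G(4r)-G(2r)=\|w\|_\infty\le\ell^{1/2}\,\|\px w\|_2.
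\end{equation}

Next, $c\,\mathcal N=\int_0^1\beta(u)\,dx$ with $\beta''=\mathbf 1_{(2r,4r)}\,a/S^2$. By \eqref{a1},
$$
0\le c\,\mathcal N'(t_1)=-\int_0^1\beta''(u)\,\px u\,J\,dx=-\|\px w\|_2^2+\int_0^1z\,\px w\,dx.
$$
We split $z$ by Lemma~\ref{le6} with this value of $\ell$, and integrate by parts in the term containing $z_2$. Using \eqref{d5}, we find
\begin{align*}
\|\px w\|_2^2&\le\left(\ell^{1/2}\|z_0\|_\infty+\|z_1\|_2\right)\|\px w\|_2+\ell\,\|\px z_2\|_\infty\|w\|_\infty\\
&\le C\ell^{1/2}\,\|\px w\|_2.
\end{align*}
Hence $G(4r)-G(2r)\le C\ell$ by \eqref{d5}. Since $H(4r)-H(2r)\le4r\,(G(4r)-G(2r))$, the lemma follows from \eqref{d4}. \qed

\medskip

\noindent\textbf{Proof of Theorem~\ref{th2}~(a) and Theorem~\ref{th1}~(a).} Let $r_0\le r\le P/4$. If $n(4r)\le2n(r)/3$, then $n(r)\le3(n(r)-n(4r))$ and we use Lemma~\ref{le8}. Otherwise we use Lemma~\ref{le9}. In both cases
$$
H(4r)-H(2r)\le C\,(n(r)-n(4r)).
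$$
We sum this inequality over all $r=2^ir_0\le P/4$, $i\ge0$. Both sides telescope, and we obtain
$$
H(P/2)\le H(2r_0)+2CM,
$$
which is also true when $P<4r_0$. The right-hand side does not depend on $T$. If $H_\infty=\infty$, then $u$ is bounded in $(0,T_m)\times(0,1)$, and \eqref{b4} and Proposition~\ref{pr5} complete the proof. Finally, $H_\infty=\int_0^\infty a(s)\,ds$ when $S(r)=r$. \qed

\section{Blow-up for nonlinear sensitivities}\label{ns}

We now assume that $H_\infty<\infty$. For $\rho\ge0$ we define
$$
B_\rho(r):=\int_0^r\int_{\max\{s,\rho\}}^\infty G'(\sigma)\,d\sigma\,ds.
$$
This function is non-decreasing, and $0\le B_\rho\le H_\infty-H(\rho)$ by Fubini's theorem. We also set
\begin{align*}
L_\rho&:=\int_0^1\left(-B_\rho(u)-uv+\frac D2\,z^2\right)dx,\\
Q_\rho&:=H(\max\{u,\rho\})+\frac D2\,z^2-Mv-\frac\gamma2\,v^2.
\end{align*}
Up to a constant, $L_0+\gamma\|v\|_2^2/2$ is the usual Liapunov functional \cite{GZ98,CL10a}, while $Q_0$ is a first integral of the stationary problem.

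\begin{lem}\label{le10}
The function $L_\rho$ is continuous on $[0,T_m)$ and, for $t\in(0,T_m)$,
\begin{gather}
\frac{dL_\rho}{dt}+\int_{\{u>\rho\}}\frac{J^2}{S(u)}\,dx+\e\|\pt v\|_2^2=\int_{\{u\le\rho\}}Jz\,dx-\gamma\int_0^1v\,\pt v\,dx,\label{e1}\\
\px Q_\rho=\mathbf 1_{\{u>\rho\}}\,\frac{uJ}{S(u)}-\mathbf 1_{\{u\le\rho\}}\,uz+\e z\,\pt v\quad\text{a.e. in }(0,1).\label{e2}
\end{gather}
\end{lem}

\noindent\textbf{Proof.} Continuity follows from that of $(u,v)$ in $\mathcal C([0,1])\times W^{1,2}(0,1)$. Since $\pt u=\px J$,
$$
\frac{dL_\rho}{dt}=\int_0^1\left(z-\mathbf 1_{\{u>\rho\}}\,\px G(u)\right)J\,dx-\int_0^1(u+D\px z)\,\pt v\,dx.
$$
Now $\px G(u)=z+J/S(u)$, $u+D\px z=\e\pt v+\gamma v+M$, and $\int_0^1\pt v\,dx=0$, which gives \eqref{e1}. The first two of these relations and $\px H(u)=u\,\px G(u)$ give \eqref{e2}. \qed

\medskip

The next proof adapts the familiar comparison of the initial energy with that of steady states, see, e.g., \cite{Ho02}.

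\medskip

\noindent\textbf{Proof of Theorem~\ref{th2}~(b).} Let $k:=1/(\pi^2D+\gamma)$ and take
$$
u_0(x):=M(1+\cos\pi x),\qquad v_0(x):=Mk\cos\pi x.
$$
By \eqref{e1}, $L:=L_0+\gamma\|v\|_2^2/2$ is non-increasing, and a computation gives $L(0)\le-M^2k/4$. Thus
$$
-H_\infty-M\max_{[0,1]}v(t)+\frac D2\|z(t)\|_2^2\le L(t)\le-\frac{M^2k}4.
$$
With \eqref{b4}, this shows that $L$ and $\|z\|_2$ are bounded.

Since $\gamma v_0+M\ge0$, the comparison principle gives $\gamma v+M\ge0$. Let $x_-$ and $x_+$ be a minimum and a maximum point of $v(t)$. Then $z$ vanishes at both points, and $v(t,x_-)\le0$ implies $Mv+\gamma v^2/2\le0$ at $x_-$. Hence
$$
Q_0(t,x_-)-Q_0(t,x_+)\ge-H_\infty+M\max_{[0,1]}v(t)\ge\frac{M^2k}4-2H_\infty>0.
$$
Suppose that $u$ is bounded. Then $T_m=\infty$, and $u^2/S(u)$ is bounded by \eqref{a5}. By \eqref{e2}, \eqref{e1}, and the Cauchy-Schwarz inequality, the left-hand side above is at most $C\,|dL/dt|^{1/2}$. So $dL/dt$ is bounded from above by a negative constant, which contradicts the boundedness of $L$. \qed

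\medskip

Both proofs of Theorem~\ref{th2}~(c) involve the function
$$
W:=Dz+Y=\int_0^x(\e\,\pt v+\gamma v)\,dy.
$$
Given a smooth $u_0$, we always choose $v_0$ with zero mean value such that
\begin{equation}\label{e3}
D\,\px v_0=-Y(0,\cdot),\qquad\text{that is,}\qquad W(0,\cdot)=0.
\end{equation}
By \eqref{b4}, $\|v(t)\|_\infty\le M/D+C_0$. From now on, constants may depend on $a$, $S$, and the parameters, but never on $u_0$.

\medskip

\noindent\textbf{Proof of Theorem~\ref{th2}~(c) under \eqref{a8}.} Fix $\rho\ge1$ such that
$$
h:=H_\infty-H(\rho)\le\eta_1:=\frac{M^2}{128D}.
$$
Since $-\int_0^1uv\,dx=\int_0^1Yz\,dx$, we have
\begin{equation}\label{e4}
L_\rho=\frac{\|W\|_2^2}{2D}+\mathcal E(u),\qquad \mathcal E(u):=-\int_0^1B_\rho(u)\,dx-\frac{\|Y\|_2^2}{2D}.
\end{equation}
Let $\mathcal E_*>-\infty$ be the infimum of $\mathcal E$ over the non-negative functions of $L^1(0,1)$ with mass $M$. As $\mathcal E$ is continuous on $L^1(0,1)$, it is also the infimum over the smooth positive ones.

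\smallskip

\emph{Step 1: near-minimizers concentrate at an endpoint.} Let $\mathcal E(u)\le\mathcal E_*+\eta$ with $\eta\le\eta_1$. Replacing $x$ by $1-x$ if necessary, we assume that $\bar x:=M^{-1}\int_0^1xu\,dx\le1/2$. We claim that any $y$ with $U(y)=M/2$ satisfies
\begin{equation}\label{e5}
y\le16D\eta/M^2.
\end{equation}
With $Z:=M-U$, Fubini's theorem and $|x-x'|\ge|x-x'|^2$ give
\begin{align*}
\frac{M^2}3-\|Y\|_2^2&=\int_0^1\left(2M(1-x)-Z\right)Z\,dx\\
&=\int_0^1\!\!\int_0^1\left(\max\{x,x'\}-\frac{x^2+x'^2}2\right)u(x)u(x')\,dx\,dx'\\
&\ge M^2\bar x(1-\bar x).
\end{align*}
Concentrating the whole mass at $0$ shows that $\mathcal E_*\le-M^2/(6D)$. The left-hand side is therefore at most $2D(h+\eta)\le M^2/32$. It follows that $\bar x\le1/16$, that $y\le2\bar x\le1/8$, and that $\int_0^1Z\,dx=M\bar x\le M/16$.

We now compare $u$ with
$$
u_i:=u(\cdot+y)\,\mathbf 1_{(0,1-y)}+\frac{iM}2\,\mathbf 1_{(0,1/i)},\qquad i\to\infty.
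$$
These functions have mass $M$ and $\int_0^1B_\rho(u_i)\,dx\ge\int_0^1B_\rho(u)\,dx-hy$. The corresponding functions $Z_i$ converge boundedly to $Z(\cdot+y)\mathbf 1_{(0,1-y)}$ a.e. Since $M/2\le Z\le M$ on $(0,y)$,
\begin{align*}
\lim_{i\to\infty}\|Y_i\|_2^2-\|Y\|_2^2&=\int_0^y\left(2M(1-x)-Z\right)Z\,dx-2My\int_y^1Z\,dx\\
&\ge\frac{3M^2y}8-\frac{M^2y}8.
\end{align*}
Hence $\eta\ge\mathcal E(u)-\mathcal E_*\ge M^2y/(8D)-hy$, and \eqref{e5} follows.

\smallskip

\emph{Step 2: near-minimizers dissipate quickly.} Put
$$
\mathcal D:=\int_{\{u>\rho\}}\frac{J^2}{S(u)}\,dx+\frac\e2\|\pt v\|_2^2.
$$
By \eqref{a2} and the bound on $v$,
$$
\int_{\{u\le\rho\}}Jz\,dx\le\int_0^1z\,\px A(\min\{u,\rho\})\,dx\le A(\rho)\|\px z\|_1\le C(1+\|\pt v\|_2).
$$
So \eqref{e1} yields $dL_\rho/dt\le C_1-\mathcal D$ for some $C_1>0$. We claim that there is $\eta_0\in(0,\eta_1]$ such that, for $t\in(0,T_m)$,
\begin{equation}\label{e6}
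L_\rho(t)\le\mathcal E_*+\eta_0\quad\Longrightarrow\quad\mathcal D(t)\ge C_1+1.
\end{equation}
Assume that $L_\rho(t)\le\mathcal E_*+\eta_0$ and $\mathcal D(t)<C_1+1$. By \eqref{e4}, Step~1, and the symmetry of the system, we may assume that $U(t,y)=M/2$ with $y\le16D\eta_0/M^2\le1/8$. The bound on $\|\pt v\|_2$ gives $\|z\|_\infty\le C$ and $|W(t,y)|\le Cy^{1/2}$. Since $Y(t,y)\ge3M/8$, we have $D|z(t,y)|\ge M/4$ if $\eta_0$ is small. As $z(t,0)=0$, we deduce for small $\eta_0$ that
$$
Q_\rho(t,y)-Q_\rho(t,0)\ge\frac{M^2}{32D}-h-Cy\ge\frac{M^2}{64D}.
$$
On the other hand, \eqref{e2} implies that, for any $R>\rho$,
$$
\int_0^y|\px Q_\rho|\,dx\le(C_1+1)^{1/2}\left(M\sup_{r\ge R}\frac r{S(r)}+y\max_{\rho\le r\le R}\frac{r^2}{S(r)}\right)^{1/2}+Cy^{1/2}.
$$
By \eqref{a8}, the right-hand side is smaller than $M^2/(64D)$ if we choose first $R$ large and then $\eta_0$ small. This contradiction proves \eqref{e6}.

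\smallskip

\emph{Step 3.} Take a smooth positive $u_0$ with mass $M$ and $\mathcal E(u_0)<\mathcal E_*+\min\{\eta_0,T\}$. By \eqref{e3}, $L_\rho(0)=\mathcal E(u_0)$. A continuity argument and \eqref{e6} show that $dL_\rho/dt\le-1$ on $(0,T_m)$. Since $L_\rho\ge\mathcal E_*$, we conclude that $T_m\le T$. \qed

\medskip

Under \eqref{a9} we construct instead a subsolution for $U$, as is done for parabolic-elliptic systems in \cite{JL92,CW08}. This is made possible by the following bound on $W$.

\begin{lem}\label{le11}
Assume \eqref{a9} and \eqref{e3}, and let $\alpha:=\nu/(\nu+1)$. There are $t_*\in(0,1]$ and $C_2>0$ such that, for $0<t<\min\{t_*,T_m\}$ and $x\in[0,1]$,
\begin{equation}\label{e7}
\pt U\ge a(u)\,\px u+\frac{S(u)}D\left(U-C_2x^\alpha\right).
\end{equation}
\end{lem}

\noindent\textbf{Proof.} We have $S(r)\le Cr$ for all $r\ge0$, and so $A\le CH_\infty$. The function $W$ is odd and $2$-periodic. It is bounded on compact time intervals by Lemma~\ref{le6}, and it solves $\e\pt W-D\px^2W+\gamma W=\gamma Y+\e J$ in the sense of distributions. Hence
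$$
W(t)=\int_0^t\Big[\Gamma(s)*\big(\gamma Y-\e S(u)z\big)(t-s)+\e\,\px\Gamma(s)*A(u(t-s))\Big]ds.
$$
Let $w(t):=\sup_{s\le t}\|W(s)\|_\infty$. As $D|z|\le M+|W|$, we have $\|S(u)z\|_1\le C(1+w)$. By \eqref{b2}, $w(t)\le Ct^{1/2}(1+w(t))$ for $t\le1$. Thus $w(t)\le1$ for $t<\min\{t_*,T_m\}$, with a suitable $t_*$. For $s\le1$ and $x\in[0,1]$, \eqref{b2} also gives
\begin{multline*}
\|\Gamma(s,\cdot+x)-\Gamma(s)\|_\infty+\|\px\Gamma(s,\cdot+x)-\px\Gamma(s)\|_1\\
\le C\min\{s^{-1/2},x/s\}\le Cx^\alpha s^{-(1+\alpha)/2}.
\end{multline*}
The last function is integrable in $s$ and $W(t,0)=0$, so $|W(t,x)|\le Cx^\alpha$. It remains to insert $-Dz=U-Mx-W$ in \eqref{b1}. \qed

\medskip

\noindent\textbf{Proof of Theorem~\ref{th2}~(c) under \eqref{a9}.} Set $b:=M/(16D)$ and
$$
j(r):=\frac{a(r)}{b\,(S(r)+\Lambda)},\qquad \ell_0:=\int_0^\infty j(r)\,dr.
$$
By dominated convergence, we can fix $\Lambda\ge1$ so large that
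$$
\int_0^\infty r\,j(r)\,dr\le\frac M8,\qquad 2\ell_0\le1,\qquad C_2(2\ell_0)^\alpha\le\frac M8.
$$
Fix also $c>0$ with $cM^{1-q}\le b\min\{1,c_0\}$ and $4cD\le c_0(M/8)^q$. For $\xi_0>0$ and $0\le t<T_0:=\xi_0^q/(cq)$, define
\begin{gather*}
\xi(t):=(\xi_0^q-cqt)^{1/q},\qquad k(t):=\frac M{\xi(t)},\\
\beta(t):=\frac M2-\int_{k(0)}^{k(t)}s\,j(s)\,ds-b(\Lambda+1)t.
\end{gather*}
Note that $\xi'=-c\,\xi^{1-q}$. We take $\xi_0\le\min\{\ell_0,M/8\}$ so small that $T_0\le\min\{t_*,T\}$ and $b(\Lambda+1)T_0\le M/8$. Then $M/4\le\beta\le M/2$.

The subsolution $\Phi$ consists of a convex part,
$$
\Phi(t,x):=\frac{\beta(t)}2\,(y+y^2),\qquad y:=\frac x{\xi(t)}\in[0,1],
$$
followed by a concave part, parametrized by $r\in[0,k(t)]$:
$$
X(t,r):=\xi(t)+\int_r^{k(t)}j(s)\,ds,\qquad \Phi(t,X(t,r)):=\beta(t)+\int_r^{k(t)}s\,j(s)\,ds.
$$
The function $\Phi$ is continuous for $0\le x\le X(t,0)$, and $X(t,0)\le2\ell_0$. It satisfies $\Phi(t,0)=0$ and $\Phi\le5M/8$. We check that, in the interior of each part,
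\begin{equation}\label{e8}
\pt\Phi\le a(\px\Phi)\,\px^2\Phi+\frac{S(\px\Phi)}D\left(\Phi-C_2x^\alpha\right).
\end{equation}

On the concave part, $\px\Phi=r$, $\px^2\Phi=-1/j(r)$, and $\Phi-C_2x^\alpha\ge M/8$. The right-hand side of \eqref{e8} is thus at least $bS(r)-b\Lambda$. Moreover $r\,\xi^{1-q}\le M^{1-q}r^q$ since $r\le M/\xi$. By the choice of $c$,
\begin{align*}
\pt\Phi&=\beta'+(k-r)\,j(k)\,k'-r\,\xi'\\
&\le-b(\Lambda+1)+cM^{1-q}r^q\le bS(r)-b\Lambda.
\end{align*}

On the convex part, $r:=\px\Phi\in[M/(8\xi),M/\xi]$, so $r\ge1$. As $\beta'\le0$, we have $\pt\Phi\le2c\,\xi^{-q}\Phi\le S(r)\Phi/(2D)$. Since $\alpha/(1-\alpha)=\nu$, Young's inequality gives
$$
\frac\Phi2-C_2x^\alpha\ge\frac{My}{16}-C_2\xi^\alpha y^\alpha\ge-C\xi^\nu.
$$
By \eqref{a9}, $S(r)\le C/\xi$ and $a(r)\,\px^2\Phi\ge c_0M^{1-\nu}\xi^{\nu-2}/4$. The right-hand side of \eqref{e8} minus the left-hand side is therefore at least $c_0M^{1-\nu}\xi^{\nu-2}/4-C\xi^{\nu-1}$. This is positive after a further reduction of $\xi_0$, and \eqref{e8} is proved.

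Since $\Phi(0,\cdot)$ is Lipschitz continuous, vanishes at $0$, and is at most $5M/8$, there is a smooth positive $u_0$ with mass $M$ such that $U(0,\cdot)\ge\Phi(0,\cdot)$. Let $T_1<\min\{T_0,T_m\}$ and $K>\max_{[0,T_1]\times[0,1]}S(u)/D$. Suppose that $e^{-Kt}(U-\Phi)$ has a negative minimum over $0\le t\le T_1$, $0\le x\le X(t,0)$, attained at $(t,x)$. Then $t>0$ and $x>0$. We have $x\ne X(t,0)$, because $\px\Phi=0<u$ there. We also have $x\ne\xi(t)$, because $\px\Phi$ jumps upwards there, from $3\beta/(2\xi)$ to $M/\xi$. Hence $u=\px\Phi$ and $\px u\ge\px^2\Phi$ at $(t,x)$. Now \eqref{e7} and \eqref{e8} give
$$
K\,(U-\Phi)\ge\pt(U-\Phi)\ge\frac{S(u)}D\,(U-\Phi)>K\,(U-\Phi),
$$
a contradiction. Therefore $U(t,\xi(t))\ge M/4$, and $\|u(t)\|_\infty\ge M/(4\xi(t))$ for $t<\min\{T_0,T_m\}$. Since $\xi(t)\to0$ as $t\to T_0$, we conclude that $T_m\le T_0\le T$. \qed

\medskip

\noindent\textbf{Proof of Corollary~\ref{co3}.} Here $H'(r)=(1+r)^{1-p-q}$, so $H_\infty=\infty$ if and only if $p+q\le2$. Condition \eqref{a8} holds for $q>1$, and \eqref{a9} holds for $0<q\le1$. In view of Theorem~\ref{th2}, it only remains to prove global existence when $q\le0$.

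Assume that $T_m<\infty$, and shift the origin of time as in Section~\ref{gb}. Let $k>\max\{2,p+q-1\}$. As $S$ is bounded,
\begin{align*}
\frac d{dt}\|u\|_k^k&\le-k(k-1)\int_0^1\left(\int_0^us^{k-2}S(s)\,ds\right)\px^2v\,dx\\
&\le C\left(\|u\|_k^k+\|\px^2v\|_k^k\right).
\end{align*}
Maximal $L^k$-regularity for the heat equation \cite{HP97} states that
$$
\int_0^t\|\px^2v\|_k^k\,ds\le C\left(1+\int_0^t\|u\|_k^k\,ds\right),\qquad t<T_m,
$$
where $C$ may now depend on $T_m$ and the initial data. By Gronwall's lemma, $\|u\|_k$ is bounded on $(0,T_m)$. In the notation of Section~\ref{gb}, this gives $n(r)\le Cr^{1-k}$ uniformly in $T<T_m$. If $P\ge4r_0$, Lemma~\ref{le8} with $r=P/4$ yields $P^{2-p-q}\le CP^{1-k}$. So $P$ is bounded independently of $T$, which contradicts $T_m<\infty$. \qed

\end{document}
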